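\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{nosep,topsep=0.2em,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\flow}{flow}
\newcommand{\dmax}{d_{\max}}

\title{Sharper Bounds for Cost-Preserving Unsplittable Flows\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traub, Vargas Koch, and Zenklusen showed that a fractional single-source flow in an acyclic planar graph can be made unsplittable, at no extra cost, while changing each arc load by at most $2\dmax$, where $\dmax$ is the largest demand. We improve this bound to $(2-1/h)\dmax$, where $h$ is the number of faces needed to cover the terminals. In particular, Goemans' conjecture and its two-sided strengthening by Morell and Skutella hold when all terminals lie on one face. By Rybin's recent counterexample, both fail for two faces.

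We also prove two lower bounds. First, the constant $2$ for planar graphs cannot be replaced by anything smaller than $5/4$. Second, the constant $2$ in the underlying discrepancy theorem is optimal: a method that selects its paths from a non-crossing decomposition cannot do better than $(2-3/\sqrt h)\dmax$.
\end{abstract}

\section{Introduction}

Many routing tasks require each demand to travel along one path, whereas the flows that can be computed efficiently split demands freely. The \emph{single-source unsplittable flow problem} (SSUF), which goes back to Kleinberg~\cite{Kle96}, is the basic setting in which to study the difference.

\begin{definition}[SSUF and PSSUF instance]
An \emph{SSUF instance} $(G,s,T,d,x)$ consists of a directed graph $G=(V,A)$, a source $s$, terminals $T\subseteq V\setminus\{s\}$ with demands $d\in\mathbb Q_{>0}^T$, and a flow $x\in\mathbb Q_{\ge0}^A$ that sends $d_t$ units from $s$ to each $t\in T$. It is a \emph{PSSUF instance} if $G$ is acyclic and planar.
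\end{definition}

An \emph{unsplittable flow} $\mathcal P=\{P^t\}_{t\in T}$ consists of one $s$-$t$ path per terminal. It puts the load $\flow_{\mathcal P}(a)\coloneqq\sum_{t:a\in P^t}d_t$ on arc $a$. Its \emph{deviation} is $\max_{a\in A}|\flow_{\mathcal P}(a)-x(a)|$. Given arc costs $c$, we call $\mathcal P$ \emph{cost-preserving} if $c^\top\flow_{\mathcal P}\le c^\top x$. We write $\dmax\coloneqq\max_t d_t$.

Dinitz, Garg, and Goemans~\cite{DGG99} proved that some unsplittable flow satisfies $\flow_{\mathcal P}(a)\le x(a)+\dmax$ on all arcs. Goemans conjectured that this flow can be chosen cost-preserving. Morell and Skutella~\cite{MS22} conjectured that acyclic instances even have a cost-preserving unsplittable flow of deviation at most $\dmax$. Both conjectures hold if the demands form a divisibility chain~\cite{Sku02,MS22}, and in series-parallel digraphs~\cite{MSW25}. For planar graphs, the best known bound is the following.

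\begin{theorem}[Traub, Vargas Koch, and Zenklusen~\cite{TVZ24}]\label{thm:tvz}
Given a PSSUF instance and nonnegative arc costs, a cost-preserving unsplittable flow of deviation at most $2\dmax$ can be computed in polynomial time.
\end{theorem}

In July 2026, Rybin refuted Goemans' conjecture with a planar instance that forces an excess of $\frac{16}{15}\dmax$; see~\cite{GXLL26,RHQ26}. Other numbers on the same graph give ratios approaching $9/8$, and we know of no earlier planar example that reaches $6/5$. This raises two questions: for which planar instances does the conjectured bound survive, and how far can the factor $2$ in Theorem~\ref{thm:tvz} be lowered?

\subsection{Our results}

A set of faces of a planar embedding \emph{covers} the terminals if each terminal lies on the boundary of one of them. The source may lie anywhere. Our first result strengthens Theorem~\ref{thm:tvz} on every instance, since one can always take $h\le|T|$.

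\begin{theorem}\label{thm:main}
Suppose we are given a PSSUF instance, costs $c\in\mathbb Q^A$, an integer $h\ge1$, and a planar embedding in which at most $h$ faces cover the terminals. Then one can compute in polynomial time a cost-preserving unsplittable flow $\mathcal P$ with
\[
|\flow_{\mathcal P}(a)-x(a)|<\Bigl(2-\frac1h\Bigr)\dmax\qquad\forall a\in A.
\]
Moreover, if all demands are integer multiples of $g>0$, there exists a cost-preserving unsplittable flow of deviation less than $\dmax+(1-1/h)(\dmax-g)$.
\end{theorem}

\begin{corollary}
The conjectures of Goemans and of Morell and Skutella hold for PSSUF instances whose terminals lie on a common face.
\end{corollary}

The bound $\dmax$ in the corollary is optimal, as one demand spread over many parallel paths shows. The corollary also does not extend to two faces. Indeed, Rybin's graph is $K_4$ with the three edges of a Hamiltonian path subdivided by terminals, and two faces cover these terminals.

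Our second result raises the lower bound for planar graphs.

\begin{theorem}\label{thm:lower}
For every integer $D\ge3$, there is a PSSUF instance with demands in $\{D-1,D\}$ and nonnegative costs in which every cost-preserving unsplittable flow has deviation at least $\frac54D-\frac32$.
\end{theorem}

Hence the constant in Theorem~\ref{thm:tvz} cannot be lowered below $5/4$. The proof uses both the upper and the lower bounds on the loads, whereas Rybin's example needs only the upper bounds.

The gain in Theorem~\ref{thm:main} shrinks as $h$ grows, and we do not obtain an absolute constant below $2$. Our third result explains why. Both Theorem~\ref{thm:tvz} and Theorem~\ref{thm:main} select their paths from a decomposition of $x$ into non-crossing paths, called a \emph{nice path decomposition}. For all such methods, the factor $2$ is optimal.

\begin{theorem}\label{thm:barrier}
For every integer $D\ge3$, there is an embedded PSSUF instance with nonnegative costs, with $\dmax=D$, and with terminals covered by $h=D^2$ faces, such that the following holds. Every cost-preserving unsplittable flow made of paths of a nice path decomposition exceeds $x$ on some arc by at least
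\[
2D-3=\Bigl(2-\frac3{\sqrt h}\Bigr)\dmax .
\]
\end{theorem}

The concluding section of~\cite{TVZ24} discusses the possibility of improving the cost version of its discrepancy theorem from $2\dmax$ to $\dmax$, and excludes two ways of doing so. Proposition~\ref{prop:hard}, from which we derive both lower bounds, shows that no constant below $2$ is possible.

\subsection{Further related work}

Without costs, deviation $\dmax$ can be achieved in planar graphs~\cite{TVZ24}, but not in all acyclic graphs~\cite{BLRT26}. For general acyclic graphs, cost-preserving flows of deviation $O(\log|T|)\,\dmax$ were obtained recently~\cite{Gen26}.

Swamy, Traub, Vargas Koch, and Zenklusen~\cite{STVZ25}, building on Linhares and Swamy~\cite{LS18}, showed that a support-preserving rounding algorithm can be made cost-preserving at the price of doubling its error. We use their argument in Section~\ref{sec:costs}. What we add is that one of the two error terms can be replaced by the \emph{bias} of a randomized rounding, together with a rounding whose bias is smaller than its error.

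\subsection{Organization of the paper}

Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from a structural lemma and a discrepancy theorem. These are proved in Sections~\ref{sec:faces} and~\ref{sec:discrepancy}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusion} states what remains open.

\section{Overview}\label{sec:overview}

We may assume that $x(a)>0$ for all arcs, because deleting an arc can only merge faces. We may also assume that no terminal has an outgoing arc. To this end, we move the demand of each terminal $t$ to a new leaf $t'$, attached by an arc $(t,t')$ of cost zero and drawn inside a covering face incident with $t$. Neither step increases $h$.

\subsection{The path decomposition}

Let $x=\sum_{i=1}^{\ell}\lambda_i\chi^{P_i}$, where $\lambda_i>0$ and each $P_i$ is a path from $s$ to a terminal. Replace each arc by parallel copies drawn side by side, one for each path that uses it. The decomposition is \emph{nice} if the copies can be assigned to the paths so that no two paths cross at a vertex, and $P_1,\dots,P_\ell$ leave $s$ in this cyclic order. Let $S^t\coloneqq\{i\in[\ell]:P_i\text{ ends at }t\}$.

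We call the sets of a partition of $[\ell]$ its \emph{blocks}. A partition is \emph{non-interleaving} if there are no $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another. This property is invariant under cyclic shifts of the numbering. A \emph{circular interval} is a set of cyclically consecutive elements of $[\ell]$.

\begin{theorem}[{\cite[Sections 2--4]{TVZ24}}]\label{thm:decomposition}
For any planar embedding of a PSSUF instance in which no terminal has an outgoing arc, a nice path decomposition can be computed in polynomial time. It has the following properties.
\begin{enumerate}
\item The partition $\mathcal S=\{S^t:t\in T\}$ is non-interleaving.
\item For each arc $a$, the set $\{i:a\in P_i\}$ can be turned into a circular interval by repeatedly adding a block disjoint from it or removing a block contained in it.
\end{enumerate}
\end{theorem}

We need one more property. For $r\in[\ell]$, the \emph{gap} $r$ is the position between $r$ and $r+1$, with indices taken modulo $\ell$.

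\begin{definition}[Exposed block]
A block $S$ is \emph{exposed at gap $r$} if, in the order $r+1,r+2,\dots,r+\ell$, the indices preceding the first element of $S$ form a union of blocks, possibly empty.
\end{definition}

\begin{lemma}\label{lem:faces}
If the terminals in $T'\subseteq T$ lie on a common face, then there is a gap at which all blocks $S^t$ with $t\in T'$ are exposed.
\end{lemma}

\subsection{Interval-discrepancy with few exposing gaps}

We use the selection problem of~\cite{TVZ24}. Let $\mathcal S$ be a partition of $[\ell]$ with demands $d\in\mathbb Q_{>0}^{\mathcal S}$. A \emph{fractional selection} is a vector $y\in\mathbb R_{\ge0}^\ell$ with $y(S)=1$ for all blocks $S$. It is \emph{integral} if $y\in\{0,1\}^\ell$. Its \emph{load vector} $y^d$ has entries $y^d_i\coloneqq d_Sy_i$ for $i\in S$. The \emph{interval-discrepancy} $D_{y,z}$ of two selections is the maximum of $|z^d(I)-y^d(I)|$ over all circular intervals $I$.

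\begin{theorem}\label{thm:discrepancy}
Let $\mathcal S$ be non-interleaving, and suppose that each block is exposed at one of the gaps $r_1,\dots,r_h$. Let $g=0$, or let $g>0$ be such that all demands are integer multiples of $g$. Then, for every rational fractional selection $y$ and every $c\in\mathbb Q^\ell$, there is an integral selection $z$ with
\[
c^\top z\le c^\top y\qquad\text{and}\qquad D_{y,z}<\dmax+\Bigl(1-\frac1h\Bigr)(\dmax-g).
\]
For $g=0$, such a selection can be computed in polynomial time from $\mathcal S$, $d$, $y$, $c$, and $h$.
\end{theorem}

To prove this, we start at a random gap $r_i$ with a random offset and keep all running errors in a window of length $\dmax$. The blocks exposed at $r_i$ are then rounded without bias. Every block is exposed with probability at least $1/h$, so the expected running errors lie in a shorter window. A linear program then removes the effect of this bias on the cost.

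\subsection{From selections to flows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the decomposition of Theorem~\ref{thm:decomposition}. For $t\in T$ and $i\in S^t$, set $d_{S^t}\coloneqq d_t$, $y_i\coloneqq\lambda_i/d_t$, and $c_i\coloneqq d_t\sum_{a\in P_i}c(a)$. By Lemma~\ref{lem:faces}, Theorem~\ref{thm:discrepancy} applies. Let $z$ be the resulting selection, and let $\mathcal P$ consist of the paths $P_i$ with $z_i=1$.

The costs of $\mathcal P$ and $x$ are $\sum_ic_iz_i$ and $\sum_ic_iy_i$, so $\mathcal P$ is cost-preserving. For an arc $a$, the difference $\flow_{\mathcal P}(a)-x(a)$ is the sum of $z^d-y^d$ over $\{i:a\in P_i\}$. The vector $z^d-y^d$ sums to zero on each block. Hence Theorem~\ref{thm:decomposition}(ii) gives $|\flow_{\mathcal P}(a)-x(a)|\le D_{y,z}$.
\end{proof}

\section{Terminals on a common face}\label{sec:faces}

We will repeatedly use the following consequence of the definition of non-interleaving:
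\begin{equation}\label{eq:nested}
\parbox{0.85\linewidth}{If $i\le j$ lie in the same block, then every other block is contained in $\{i,\dots,j\}$ or is disjoint from it.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:faces}]
Choose a point in the common face and join it to each terminal of $T'$ by a curve inside that face. Draw the parallel copies of the arcs so close together that they avoid these curves. At every vertex outside $T\cup\{s\}$ the paths do not cross, so we can pull them apart inside a small disc. This yields a plane multigraph $\Gamma$ with vertex set $T\cup\{s\}$ and edges $P_1,\dots,P_\ell$. The chosen curves meet $\Gamma$ only at their endpoints. Thus all terminals of $T'$ lie on the boundary of one face $R$ of $\Gamma$.

Say that gap $i$ \emph{belongs to} $R$ if the angle between $P_i$ and $P_{i+1}$ at $s$ lies in $R$. Each $t\in T'$ is incident with an edge $P_i$ on the boundary of $R$. Following this edge to $s$ shows that gap $i-1$ or gap $i$ belongs to $R$. In particular, some gap belongs to $R$, and after a cyclic shift we may assume that gap $\ell$ does.

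We claim that $[q]$ is a union of blocks whenever gap $q$ belongs to $R$. This is clear for $q\in\{0,\ell\}$. Otherwise, draw a simple closed curve that leaves $s$ through gap $\ell$, runs inside $R$, and returns through gap $q$. It separates $P_1,\dots,P_q$ from the other paths. Paths with a common terminal lie on the same side, which proves the claim.

Now take $t\in T'$ and $i\in S^t$ as above. If $[i-1]$ is a union of blocks, then $i=\min S^t$, and $S^t$ is exposed at gap $\ell$. If $[i]$ is a union of blocks, then $i=\max S^t$. By~\eqref{eq:nested}, the set $\{\min S^t,\dots,i\}$ is a union of blocks, and hence so is its complement in $[i]$. Again $S^t$ is exposed at gap $\ell$.
\end{proof}

\section{Interval-discrepancy on partitions with few exposing gaps}\label{sec:discrepancy}

Throughout this section, $\mathcal S$, $d$, $h$, and $g$ are as in Theorem~\ref{thm:discrepancy}. For $\pi\in\mathbb R^\ell$, define $\nabla\pi\in\mathbb R^\ell$ by $(\nabla\pi)_j\coloneqq\pi_j-\pi_{j-1}$, where $\pi_0\coloneqq\pi_\ell$. The sum of $\nabla\pi$ over a circular interval is a difference of two entries of $\pi$. Let
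\[
\beta\coloneqq\Bigl(1-\frac1h\Bigr)(\dmax-g)\qquad\text{and}\qquad B\coloneqq\{\nabla\rho:\rho\in[0,\beta]^\ell\}.
\]
The set $B$ is a polytope containing $0$. Replacing each $\rho_j$ by $\beta-\rho_j$ shows that $B=-B$.

\subsection{Rounding with small bias}

Fix a fractional selection $y$, a gap $r$, and an offset $w\in[0,\dmax)$. Shift the numbering cyclically so that $r=\ell$. We construct an integral selection $z=z(r,w)$, and write
\[
\pi_j\coloneqq w+z^d([j])-y^d([j])\qquad(j=0,\dots,\ell).
\]
Then $\pi_0=\pi_\ell=w$ and $z^d-y^d=\nabla\pi$. For $j\in S\in\mathcal S$, let $Y_j\coloneqq y(S\cap[j])$. We treat the blocks in increasing order of their smallest elements, using the following rule:
\begin{quote}
For block $S$, let $u_S\coloneqq\pi_{\min S-1}$. Select the smallest $j\in S$ with $\dmax Y_j>u_S$.
\end{quote}
The value $u_S$ depends only on blocks treated earlier. Like the greedy algorithm of~\cite{TVZ24}, the rule keeps $\pi$ in a window of length $\dmax$. In addition, it samples from $y$ on $S$, with $u_S/\dmax$ in the role of the random number.

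\begin{lemma}\label{lem:window}
The rule is well defined, it selects only indices $j$ with $y_j>0$, and $\pi_j\in[0,\dmax)$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $j$, starting with $\pi_0=w$. Let $j\in S$. By induction, $u_S\in[0,\dmax)$. The partial sums of $y$ on $S$ rise from $0$ to $1$, so the rule selects some $j^*\in S$, and $y_{j^*}>0$. By~\eqref{eq:nested}, the other blocks contribute nothing to $\pi_j-u_S$. Hence
\begin{equation}\label{eq:potential}
\pi_j=u_S+d_S\bigl(z(S\cap[j])-Y_j\bigr).
\end{equation}
If $j<j^*$, then $\pi_j=u_S-d_SY_j$. This lies in $[0,u_S]$, because $d_SY_j\le\dmax Y_j\le u_S$. If $j\ge j^*$, then $\dmax Y_j>u_S$, and so
\[
0\le\pi_j=u_S+d_S(1-Y_j)\le u_S+\dmax(1-Y_j)<\dmax.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bias}
For every fractional selection $y$, there is a random pair $(r,w)$ such that $z=z(r,w)$ satisfies
\[
\mathbb E[z^d]-y^d\in B.
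\]
If $g=0$ and $y$ is rational, the pair can be drawn from a list of at most $\ell^2$ pairs that is computable in polynomial time from $\mathcal S$, $d$, and $y$.
\end{lemma}

\begin{proof}
First fix $r$, and let $w$ be uniform on $[0,\dmax)$.

Suppose that $S$ is exposed at $r$. Since $z^d-y^d$ sums to zero on each block, we have $u_S=w$. Thus $\Pr[z(S\cap[j])=1]=\Pr[w<\dmax Y_j]=Y_j$ for $j\in S$, and~\eqref{eq:potential} gives
\begin{equation}\label{eq:exposed}
\mathbb E[\pi_j]=\frac{\dmax}2\qquad\forall j\in S.
\end{equation}

For an arbitrary index $j$, we claim that
\begin{equation}\label{eq:other}
\Bigl|\mathbb E[\pi_j]-\frac{\dmax}2\Bigr|\le\frac{\dmax-g}2.
\end{equation}
For $g=0$, this follows from Lemma~\ref{lem:window}. For $g>0$, we have $\pi_j\equiv w-y^d([j])\pmod g$, so the remainder of $\pi_j$ modulo $g$ is uniform on $[0,g)$. By Lemma~\ref{lem:window}, $\pi_j$ equals this remainder plus one of $0,g,\dots,\dmax-g$. This proves~\eqref{eq:other}.

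Now let $r=r_i$ for a uniformly random $i\in[h]$, and return to the original numbering. For each $j$, equation~\eqref{eq:exposed} applies to at least one choice of $i$, and~\eqref{eq:other} applies to the others. Hence $|\mathbb E[\pi_j]-\dmax/2|\le\beta/2$ for all $j$. Adding a constant to all entries of a vector does not change its image under $\nabla$, so $\mathbb E[z^d]-y^d=\nabla\,\mathbb E[\pi]\in B$.

Finally, let $g=0$. For each $r$, the numbers $\dmax Y_j$ cut $[0,\dmax)$ into at most $\ell$ half-open intervals. Replace $w$ by the midpoint of the interval containing it. This changes neither $\mathbb E[w]$ nor the selections in exposed blocks, so~\eqref{eq:exposed} still holds. So does~\eqref{eq:other}, by Lemma~\ref{lem:window}. The list consists of all gaps, each paired with its midpoints.
\end{proof}

\subsection{Preserving the cost (Proof of Theorem~\ref{thm:discrepancy})}\label{sec:costs}

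We apply the perturbation argument of~\cite{STVZ25} to the expectation of the rounding. Let $\tilde y$ be an optimal solution to the linear program
\[
\min\{c^\top q: q\text{ is a fractional selection and }q^d-y^d\in B\}.
\]
The program is feasible, as $q=y$ shows. Let $z$ be the random selection that Lemma~\ref{lem:bias} provides for $\tilde y$, and let $\bar z\coloneqq\mathbb E[z]$.

By Lemma~\ref{lem:window}, every outcome satisfies
\[
z^d-y^d=(z^d-\tilde y^d)+(\tilde y^d-y^d)=\nabla(\pi+\rho)
\]
with $\pi\in[0,\dmax)^\ell$ and $\rho\in[0,\beta]^\ell$. Therefore $D_{y,z}<\dmax+\beta$.

It remains to bound the cost. By Lemma~\ref{lem:window}, we have $\bar z_j=0$ whenever $\tilde y_j=0$. Hence $q\coloneqq\tilde y+\varepsilon(y-\bar z)$ is a fractional selection for sufficiently small $\varepsilon\in(0,1)$. Since $B$ is convex and $B=-B$,
\[
q^d-y^d=(1-\varepsilon)(\tilde y^d-y^d)+\varepsilon(\tilde y^d-\bar z^d)\in B.
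\]
So $q$ is feasible for the linear program, and $c^\top q\ge c^\top\tilde y$. This says that $c^\top\bar z\le c^\top y$. Thus some outcome satisfies $c^\top z\le c^\top y$.

For $g=0$, the algorithm solves the linear program, rounds $\tilde y$ with every pair on the list of Lemma~\ref{lem:bias}, and returns the cheapest result. The discrepancy bound holds for every pair, and the cost bound holds for at least one. \qed

\section{Lower bounds}\label{sec:lower}

\subsection{A selection instance with large interval-discrepancy}

Fix an integer $D\ge3$, and let $n\coloneqq2D^2$ and $\ell\coloneqq2n$. The blocks are the nested pairs $S_i\coloneqq\{i,\,2n+1-i\}$ for $i\in[n]$, so the partition is non-interleaving. Each block has one \emph{light} index and one \emph{heavy} index:
\begin{itemize}
\item for odd $i$, the demand is $d_i\coloneqq D$ and the light index is $i$;
\item for even $i$, the demand is $d_i\coloneqq D-1$ and the light index is $2n+1-i$.
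\end{itemize}
The fractional selection $y$ puts load $1$ on the light index of $S_i$ and load $d_i-1$ on its heavy index. Heavy indices cost $1$ and light indices cost $0$. For an integral selection $z$, let
\[
K_i\coloneqq z^d([i])-y^d([i])\qquad(i=0,\dots,n).
\]

The costs force $z$ to select many light indices, and each of them makes $K$ jump. A long walk with steps $+D$ and $-(D-1)$ cannot stay in a short interval, by the classical residue argument familiar from the Fine--Wilf theorem.

\begin{proposition}\label{prop:hard}
Every integral selection $z$ with $c^\top z\le c^\top y$ satisfies $\max_iK_i-\min_iK_i\ge2D-3$. In particular, $D_{y,z}\ge(2-3/D)\dmax$.
\end{proposition}

\begin{proof}
Let $\xi_i=1$ if $z$ selects the light index of $S_i$, and $\xi_i=0$ otherwise. Put $N_i\coloneqq\xi_1+\dots+\xi_i$. The cost condition reads $n-N_n\le n-\sum_i1/d_i$, so $N_n\ge n/D=2D$.

The increment $K_i-K_{i-1}$ equals $D\xi_i-1$ for odd $i$, and $1-(D-1)\xi_i$ for even $i$. Hence $K_i\in\{J_i-1,J_i\}$, where
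\[
J_i\coloneqq D\sum_{\substack{j\le i\\ j\text{ odd}}}\xi_j-(D-1)\sum_{\substack{j\le i\\ j\text{ even}}}\xi_j .
\]
Since $-(D-1)\equiv D\pmod{2D-1}$, we have $J_i\equiv DN_i\pmod{2D-1}$. The numbers $N_i$ take all the values $0,1,\dots,2D-2$, and $D$ is coprime to $2D-1$. So the integers $J_i$ take at least $2D-1$ distinct values. Two of them differ by at least $2D-2$, and the corresponding values of $K$ differ by at least $2D-3$.
\end{proof}

\subsection{Arbitrary unsplittable flows (Proof of Theorem~\ref{thm:lower})}

We place this instance on a ladder and add one terminal that shifts one rail against the other. The graph consists of
\begin{itemize}
\item two directed paths $s,u_n,\dots,u_1$ and $s,v_n,\dots,v_1$;
\item for each $i\in[n]$, a terminal $t_i$ of demand $d_i$ with arcs $(u_i,t_i)$ and $(v_i,t_i)$;
\item a terminal $t_0$ of demand $D$ with arcs $(u_1,t_0)$ and $(s,t_0)$.
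\end{itemize}
The graph is acyclic. It is planar: draw the two paths as the rails of a ladder with $t_1,\dots,t_n$ on the rungs, and draw $t_0$ with its two arcs on the outer side of the $u$-rail.

Every terminal has exactly two paths. For $i\in[n]$, identify the path to $t_i$ through $u_i$ with index $i$, and the path through $v_i$ with index $2n+1-i$. The flow $x$ sends $y^d_j$ along path $j$, and $D/2$ along each of the two paths to $t_0$. The last arc of the heavy path to $t_i$ costs $1/d_i$, and all other arcs cost $0$.

A cost-preserving unsplittable flow thus consists of a selection $z$ with $c^\top z\le c^\top y$ and a path to $t_0$. Let $Z\coloneqq D/2$ if this path uses $u_1$, and $Z\coloneqq-D/2$ otherwise. Then $\flow_{\mathcal P}(a)-x(a)$ equals
\[
K_i+Z\ \text{ on the arc entering }u_i,\qquad
-K_i\ \text{ on the arc entering }v_i,\qquad
Z\ \text{ on }(u_1,t_0).
\]
Let $C$ be the deviation. As $K_0=0$, the interval $[-C,C]$ contains both $K_i$ and $K_i+Z$ for all $i=0,\dots,n$. By Proposition~\ref{prop:hard},
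\[
2C\ \ge\ \max_iK_i-\min_iK_i+|Z|\ \ge\ \tfrac52D-3 ,
\]
as claimed. \qed

\subsection{Selections from a nice decomposition (Proof of Theorem~\ref{thm:barrier})}

Draw $\ell$ paths, called \emph{tracks}, upward from $s$, and number them from left to right. For each nonempty interval $I\subseteq[\ell]$, reserve a horizontal strip. In this strip, the tracks in $I$ meet at a vertex, share one arc $a_I$, and separate again in the same order. Every other arc belongs to a single track. Above the last strip, place terminals $t_n,\dots,t_1$ from bottom to top on a vertical line between the two middle tracks. Tracks $i$ and $2n+1-i$ end at $t_i$, which has demand $d_i$.

This graph is planar and acyclic. The terminals $t_{2i-1}$ and $t_{2i}$ share a face, so $n/2=D^2$ faces cover all terminals. The flow $x$ sends $y^d_j$ along track $j$. As before, the last arc of the heavy track to $t_i$ costs $1/d_i$, and all other arcs cost $0$.

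We first show that every path of a nice decomposition is a track. At each inner vertex, arcs enter from below and leave upward, so non-crossing paths keep their left-to-right order. Consider a horizontal line that lies above $s$, below the terminals, and outside the strips. The paths that meet this line on tracks $1,\dots,j$ form an initial segment of that order, of total weight $y^d([j])$. Since path weights are positive, this segment is the same for every such line. Hence no path changes its track.

A cost-preserving unsplittable flow made of these paths is therefore a selection $z$ with $c^\top z\le c^\top y$. By Proposition~\ref{prop:hard}, there are $0\le i<j\le n$ with $|K_j-K_i|\ge2D-3$. Let
\[
I\coloneqq\{i+1,\dots,j\}\qquad\text{and}\qquad I'\coloneqq\{2n+1-j,\dots,2n-i\}.
\]
The load exceeds $x$ by $K_j-K_i$ on $a_I$. Since $I\cup I'$ is a union of blocks, it exceeds $x$ by $K_i-K_j$ on $a_{I'}$. One of these two numbers is at least $2D-3$. \qed

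\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} allows costs of either sign. By the separation theorem, $x$ is therefore a convex combination of unsplittable flows that all satisfy the stated deviation bound.

For integer demands with maximum $D\ge3$, our results determine the best guarantee for selecting from a nice path decomposition up to an additive constant. It is at least $2D-3$ by Theorem~\ref{thm:barrier}, and at most $2D-1$ by the proof of Theorem~\ref{thm:main} with $g=1$.

We have not determined the optimal constant for arbitrary unsplittable flows in planar graphs. It lies in $[5/4,2]$, and it remains open whether it is smaller than $2$. By Theorem~\ref{thm:barrier}, a proof that it is smaller must use paths outside the nice decomposition of $x$.

\begin{thebibliography}{GXLL26}

\bibitem[BLRT26]{BLRT26}
K.~B\'erczi, S.~Liu, V.~Reis, and J.~Tarnawski.
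Weighted equitability and matroid-constrained discrepancy.
arXiv:2608.13983, 2026.

\bibitem[DGG99]{DGG99}
Y.~Dinitz, N.~Garg, and M.~X. Goemans.
On the single-source unsplittable flow problem.
\emph{Combinatorica} 19, 1999.

\bibitem[GXLL26]{GXLL26}
J.~Ge, N.~Xie, L.~Li, and J.~Li.
Goemans's unsplittable-flow conjecture: the anatomy of AI-assisted counterexample discovery.
arXiv:2611.23244, 2026.

\bibitem[Kle96]{Kle96}
J.~M. Kleinberg.
Single-source unsplittable flow.
In \emph{Proceedings of FOCS}, 1996.

\bibitem[LS18]{LS18}
A.~Linhares and C.~Swamy.
Approximating min-cost chain-constrained spanning trees: a reduction from weighted to unweighted problems.
\emph{Mathematical Programming} 172, 2018.

\bibitem[MS22]{MS22}
S.~Morell and M.~Skutella.
Single source unsplittable flows with arc-wise lower and upper bounds.
\emph{Mathematical Programming} 192, 2022.

\bibitem[MSW25]{MSW25}
M.~Majthoub Almoghrabi, M.~Skutella, and P.~Warode.
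Integer and unsplittable multiflows in series-parallel digraphs.
In \emph{Proceedings of IPCO}, 2025.

\bibitem[RHQ26]{RHQ26}
A.~F. Ramos, D.~B. Hulak, and R.~J. G.~B. de Queiroz.
A formal counterexample to the cost-preserving single-source unsplittable flow conjecture.
\emph{Archive of Formal Proofs}, 2026.

\bibitem[Sin26]{Gen26}
\emph{Single-source minimum-cost unsplittable flow in general directed graphs}.
arXiv:2612.31717, 2026.

\bibitem[Sku02]{Sku02}
M.~Skutella.
Approximating the single source unsplittable min-cost flow problem.
\emph{Mathematical Programming} 91, 2002.

\bibitem[STVZ25]{STVZ25}
C.~Swamy, V.~Traub, L.~Vargas Koch, and R.~Zenklusen.
Unsplittable cost flows from unweighted error-bounded variants.
arXiv:2510.21287, 2025.

\bibitem[TVZ24]{TVZ24}
V.~Traub, L.~Vargas Koch, and R.~Zenklusen.
Single-source unsplittable flows in planar graphs.
In \emph{Proceedings of SODA}, 2024. arXiv:2308.02651.

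\end{thebibliography}

\end{document}
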